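\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{Optimal Pointwise Bounds for Critical Choquard-Pekar Inequalities at an Isolated Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ghergu and Taliaferro asked for the best pointwise bound at the origin for nonnegative solutions $u\in C^2(\R^n\setminus\{0\})\cap L^\lambda(\R^n)$, $n\ge3$, of
\[
0\le-\Delta u\le(|x|^{-\alpha}*u^\lambda)u^\sigma\quad\text{in }B_2(0)\setminus\{0\}.
\]
They answered the question except on an arc of the critical curve in the $\lambda\sigma$-plane. We find the optimal bound at every point of this arc, which completes the answer for all $\alpha\in(0,n)$, $\lambda>0$, and $\sigma\ge0$. On part of the arc the bound is not a harmonic one: it is $|x|^{-n/\lambda}$ or $|x|^{2-n}(\log\frac1{|x|})^{-\frac{n-2}{n}\min\{1,2/\alpha\}}$. On the same arc we obtain a removability criterion with sharp constant, and the exact asymptotic behavior of any unbounded solution of the corresponding equation.
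\medskip

\noindent{\it Keywords}: Choquard-Pekar inequality; critical exponent; isolated singularity; pointwise bound; removable singularity.
\end{abstract}

\section{Introduction}\label{sec1}

Let $n\ge3$, $\alpha\in(0,n)$, $\lambda>0$, and $\sigma\ge0$. This paper concerns the growth at the origin of nonnegative functions
\begin{equation}\label{1.1}
u\in C^2(\R^n\setminus\{0\})\cap L^\lambda(\R^n)
\end{equation}
for which
\begin{equation}\label{1.2}
0\le-\Delta u\le(|x|^{-\alpha}*u^\lambda)u^\sigma\quad\text{in }B_2(0)\setminus\{0\}.
\end{equation}
We refer to such functions simply as {\it solutions}, and we use the convention $0^0=1$.

The model for \eqref{1.2} is the Choquard-Pekar type equation
\begin{equation}\label{1.3}
-\Delta u=(|x|^{-\alpha}*u^\lambda)u^\sigma\quad\text{in }B_2(0)\setminus\{0\};
\end{equation}
see \cite{MV} for its origins in physics and its variational theory. Chen and Zhou \cite{CZ1,CZ2} studied isolated singularities for the version of \eqref{1.3} with operator $-\Delta+1$. They showed that the singularity carries no Dirac mass when $\lambda+\sigma\ge\frac{2n-\alpha}{n-2}$ or $\lambda\ge\frac n{n-2}$, and they left its description in that range open. Ghergu and Yu \cite{GY} determined when related equations have solutions comparable to $|x|^{2-n}$, and the conformally invariant equation is treated in \cite{AFPY}. For the inequalities \eqref{1.2}, Ghergu and Taliaferro \cite{GT} posed the following question. Call a continuous function $\varphi:(0,1)\to(0,\infty)$ a {\it pointwise bound} if every solution is $O(\varphi(|x|))$ as $x\to0$.

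\medskip
\noindent\textbf{Question 1.} For which $\alpha,\lambda,\sigma$ is there a pointwise bound, and what is the best one?
\medskip

Their answer is stated in terms of the function
\[
g_\alpha(\lambda)=
\begin{cases}
\frac n{n-2}&\text{if }0<\lambda<\frac{n-\alpha}{n-2}\\
\frac{2n-\alpha}{n-2}-\lambda&\text{if }\frac{n-\alpha}{n-2}\le\lambda<\frac n{n-2}\\
\max\{0,1-\frac{\alpha-2}n\lambda\}&\text{if }\lambda\ge\frac n{n-2}.
\end{cases}
\]

\begin{thmA}[{\cite[Theorems 1.1--1.3]{GT}}]
If $\sigma<g_\alpha(\lambda)$, or if $\sigma=g_\alpha(\lambda)$ and $\lambda<\frac{n-\alpha}{n-2}$, then the optimal pointwise bound is $|x|^{2-n}$ when $\lambda<\frac n{n-2}$ and $1$ when $\lambda\ge\frac n{n-2}$. There is no pointwise bound if $\sigma>g_\alpha(\lambda)$, or if $\sigma=g_\alpha(\lambda)$ and either $\lambda=\frac{n-\alpha}{n-2}$ or $(\alpha-2)\lambda>n$.
\end{thmA}

The parameters not covered by Theorem A are those satisfying
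\begin{equation}\label{1.4}
\sigma=g_\alpha(\lambda),\qquad\lambda>\frac{n-\alpha}{n-2},\qquad(\alpha-2)\lambda\le n.
\end{equation}
The integrability gained in each step of the bootstrap arguments in \cite{GT} vanishes on this arc, and to our knowledge Question 1 has remained open there. We divide \eqref{1.4} into four cases and assign a function $\Phi$ to each.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|l|l}
Case&Range&$\Phi(r)$\\\hline
I&$\lambda<\frac n{n-2}$&$r^{2-n}$\\
II&$\lambda=\frac n{n-2}$&$r^{2-n}(\log\frac1r)^{-\frac{n-2}n\min\{1,2/\alpha\}}$\\
III&$\lambda>\frac n{n-2}$, $\alpha\le2$&$1$\\
IV&$\lambda>\frac n{n-2}$, $\alpha>2$&$r^{-n/\lambda}$
\end{tabular}
\end{center}

Our first theorem says that a pointwise bound exists on the whole arc.

\begin{thm}\label{thm1.1}
Suppose \eqref{1.4} holds and $u$ is a solution. Then $u(x)=O(\Phi(|x|))$ as $x\to0$. More precisely:
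\begin{enumerate}
\item[(i)] in Case I, $|x|^{n-2}u(x)$ has a finite limit as $x\to0$;
\item[(ii)] in Cases II and IV, $u(x)=o(\Phi(|x|))$ as $x\to0$;
\item[(iii)] in Case III, $u$ extends to a $C^1$ function on $\R^n$.
\end{enumerate}
\end{thm}

The next theorem shows that $\Phi$ cannot be lowered, even along a sequence of radii.

\begin{thm}\label{thm1.2}
Suppose \eqref{1.4} holds and $\varphi:(0,1)\to(0,\infty)$ is a continuous function with
\begin{equation}\label{1.5}
\liminf_{r\to0^+}\frac{\varphi(r)}{\Phi(r)}=0.
\end{equation}
Then some solution $u$ is not $O(\varphi(|x|))$ as $x\to0$.
\end{thm}

Thus, under \eqref{1.4}, $\varphi$ is a pointwise bound if and only if $\Phi=O(\varphi)$. Together with Theorem A this answers Question 1 for all $\alpha$, $\lambda$, and $\sigma$.

\begin{rem}
In Theorem A, a pointwise bound is harmonic whenever it exists. Cases II and IV do not follow this pattern. There the optimal bound is not harmonic, and no single solution attains it. The change of exponent at $\alpha=2$ in Case II reflects a change in the extremal examples. They are radial for $\alpha\le2$, while for $\alpha>2$ they have narrow peaks at points tending to the origin.
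\end{rem}

Since unbounded solutions exist in Cases I, II, and IV, one may also ask how slowly they can grow. Put
\begin{equation}\label{1.6}
p=\lambda+\sigma,\qquad\gamma=\min\Big\{n-2,\frac n\lambda\Big\},\qquad\Psi(r)=r^{-\gamma}\Big(\log\frac1r\Big)^{-\beta},
\end{equation}
where $\beta=\frac1{p-1}$ in Cases I and IV and $\beta=\frac2{p-1}$ in Case II. Let $s_n$ be the area of the unit sphere in $\R^n$. In Case I let $A=\int_{\R^n}|z|^{-(n-2)\lambda}|\xi-z|^{-\alpha}dz$, where $|\xi|=1$. Define $L>0$ by
\begin{equation}\label{1.7}
L^{p-1}=
\begin{cases}
(n-2)\beta/A&\text{in Case I}\\
(n-2)\beta(\beta\lambda-1)/s_n&\text{in Case II}\\
\gamma(n-2-\gamma)(\beta\lambda-1)/s_n&\text{in Case IV}.
\end{cases}
\end{equation}
Here $\beta\lambda=\frac{2n}{n+2-\alpha}>1$ in Case II and $\beta\lambda=\frac n{n+2-\alpha}>1$ in Case IV.

\begin{thm}\label{thm1.3}
Suppose \eqref{1.4} holds and we are in Case I, II, or IV. Every solution $u$ with
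\[
\limsup_{x\to0}\frac{u(x)}{\Psi(|x|)}<L
\]
extends to a $C^1$ function on $\R^n$. For each $L'>L$ there is a solution with $u(x)/\Psi(|x|)\to L'$ as $x\to0$.
\end{thm}

For the equation, the threshold in Theorem \ref{thm1.3} is the only possible singular behavior.

\begin{thm}\label{thm1.4}
Suppose \eqref{1.4} holds and $u\ge0$ satisfies \eqref{1.1} and \eqref{1.3}. Then either $u$ extends to a $C^1$ function on $\R^n$, or we are in Case I, II, or IV and
\[
\lim_{x\to0}\frac{u(x)}{\Psi(|x|)}=L.
\]
\end{thm}

This is a nonlocal counterpart of the theorem of Aviles \cite{A} on $-\Delta u=u^{n/(n-2)}$. For example, a nonnegative $L^2$ solution of $-\Delta u=(|x|^{-2}*u^2)u$ in dimension four which is unbounded at the origin is asymptotic to $(\pi|x|^2\log\frac1{|x|})^{-1}$. We do not address the existence of unbounded solutions of \eqref{1.3}.

Section \ref{sec2} contains lemmas common to all cases. Theorems \ref{thm1.1} and \ref{thm1.2} are proved in Sections \ref{sec3}--\ref{sec5}, according to the size of $\lambda$, and Theorems \ref{thm1.3} and \ref{thm1.4} are proved in Section \ref{sec6}. As in \cite{GT}, we start from the representation formula of Brezis and Lions \cite{BL}. In place of the $L^p$ bootstrap we use the standard point selection device of blow-up analysis, a form of the doubling lemma of \cite{PQS}. The use of sums of potentials of bump functions as examples comes from \cite{GT}. In our examples each bump is sustained by the contribution of the later bumps to the convolution.

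We write $B_r=B_r(0)$, $f=-\Delta u$, $Ku=|x|^{-\alpha}*u^\lambda$, and $\Gamma(x)=|x|^{2-n}/((n-2)s_n)$. The average over a set $D$ is denoted by $\avg_D$. The letters $c$ and $C$ stand for positive constants, which may depend on $u$.

\section{Preliminary lemmas}\label{sec2}

From now on we assume \eqref{1.4}. With $p$ and $\gamma$ as in \eqref{1.6}, set $\kappa=\gamma\lambda+\alpha-n$. Then
\begin{equation}\label{2.1}
\kappa>0,\qquad\kappa+\gamma\sigma=\gamma+2,\qquad p-1=\frac{n+2-\alpha}\gamma>0.
\end{equation}
Moreover,
\begin{equation}\label{2.2}
\gamma\lambda=n,\qquad\kappa=\alpha,\qquad\gamma(1-\sigma)=\alpha-2\qquad\text{if }\lambda\ge\tfrac n{n-2}.
\end{equation}

The first lemma is a consequence of the theorem of Brezis and Lions \cite{BL}; see \cite[Lemma 2.1]{GT}.

\begin{lem}\label{lem2.1}
If $u$ is a solution, then $f\in L^1(B_1)$ and $u=P+h$ in $B_1\setminus\{0\}$, where $h$ is bounded and harmonic in $B_1$ and
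\begin{equation}\label{2.3}
P(x)=\frac m{|x|^{n-2}}+\int_{B_1}\Gamma(x-y)f(y)\,dy
\end{equation}
for some constant $m\ge0$.
\end{lem}

We write $P=\Gamma*\nu$, where $\nu$ is a finite positive measure. By \eqref{1.1}, $m=0$ when $\lambda\ge\frac n{n-2}$.

\begin{lem}\label{lem2.2}
If $u$ is a solution, then
\[
\int_{|y-x|>\rho}\frac{u(y)^\lambda\,dy}{|x-y|^\alpha}\le C\rho^{-\kappa}\quad\text{for }x\in B_1\text{ and }0<\rho\le1.
\]
\end{lem}

\begin{proof}
If $\lambda\ge\frac n{n-2}$ this follows from \eqref{1.1}, because $\kappa=\alpha$. Suppose $\lambda<\frac n{n-2}$ and let $q=\max\{1,\lambda\}$. By Minkowski's inequality,
\[
\|P\|_{L^q(B_s(x))}\le\nu(\R^n)\|\Gamma\|_{L^q(B_s)}\le Cs^{n/q+2-n}.
\]
Since $u\le P+C$ in $B_3\setminus\{0\}$, H\"older's inequality gives $\int_{B_s(x)}u^\lambda\le Cs^{n-\gamma\lambda}$ for $x\in B_1$ and $s\le2$. So if $2^i\rho\le1$, the shell $2^i\rho<|y-x|\le2^{i+1}\rho$ contributes at most $C(2^i\rho)^{-\kappa}$. We sum over $i\ge0$, using $\kappa>0$. The region $|y-x|>1$ contributes at most $\int_{\R^n}u^\lambda$.
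\end{proof}

\begin{lem}\label{lem2.3}
Let $u$ be a solution.
\begin{enumerate}
\item[(i)] If $\overline{B_\rho(y)}\subset B_1\setminus\{0\}$, then
\begin{align}
u(y)&\le\avg_{B_\rho(y)}u+\rho^2\sup_{B_\rho(y)}f,\label{2.4}\\
\avg_{B_\rho(y)}u&\le C+C\int(\rho+|y-z|)^{2-n}\,d\nu(z).\label{2.5}
\end{align}
\item[(ii)] If $0<r=|x|<1/2$ and $u(x)>0$, then there is a ball $B_d(y)\subset B_{r/2}(x)$ such that
\[
u(y)\ge u(x),\qquad d^\gamma u(y)\ge(r/2)^\gamma u(x),\qquad u\le2^\gamma u(y)\text{ in }B_{d/2}(y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $u+\frac1{2n}|\cdot-y|^2\sup_{B_\rho(y)}f$ is subharmonic in $B_\rho(y)$, which gives \eqref{2.4}. The average of $\Gamma(\cdot-z)$ over $B_\rho(y)$ is at most $C(\rho+|y-z|)^{2-n}$, so Lemma \ref{lem2.1} gives \eqref{2.5}. For (ii), let $y$ maximize $(r/2-|y-x|)^\gamma u(y)$ over $\overline{B_{r/2}(x)}$ and put $d=r/2-|y-x|$.
\end{proof}

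The next lemma is the basic estimate.

\begin{lem}\label{lem2.4}
If $u$ is a solution, then as $x\to0$,
\begin{equation}\label{2.6}
u=O(|x|^{-\gamma}),\qquad Ku=O(|x|^{-\kappa}),\qquad f=O(|x|^{-\gamma-2}).
\end{equation}
If $\lambda\ge\frac n{n-2}$, then moreover
\begin{equation}\label{2.7}
u=o(|x|^{-\gamma})\quad\text{and}\quad Ku=o(|x|^{-\alpha}).
\end{equation}
\end{lem}

\begin{proof}
Suppose $r_j=|x_j|\to0$ and $r_j^\gamma u(x_j)\to\infty$. Let $B_{d_j}(y_j)$ be the ball given by Lemma \ref{lem2.3}(ii), and put $\ell_j=u(y_j)^{-1/\gamma}$. Then $\ell_j/d_j\to0$, so for large $j$ we have $u\le2^\gamma\ell_j^{-\gamma}$ in $B_{2\ell_j}(y_j)$. For $x\in B_{\ell_j}(y_j)$, we split the integral $Ku(x)$ at $|y-x|=\ell_j$ and use Lemma \ref{lem2.2} to obtain
\[
Ku(x)\le C\ell_j^{-\gamma\lambda+n-\alpha}+C\ell_j^{-\kappa}\le C\ell_j^{-\kappa}.
\]
By \eqref{1.2} and \eqref{2.1}, $f\le C\ell_j^{-\gamma-2}$ in $B_{\ell_j}(y_j)$. Hence by \eqref{2.4} there is $\theta\in(0,1)$, independent of $j$, such that
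\begin{equation}\label{2.8}
\ell_j^\gamma\avg_{B_{\theta\ell_j}(y_j)}u\ge\frac12.
\end{equation}

If $\lambda\ge\frac n{n-2}$, then \eqref{2.8}, Jensen's inequality, and $\gamma\lambda=n$ give $\int_{B_{2r_j}}u^\lambda\ge c$. This contradicts \eqref{1.1}.

If $\lambda<\frac n{n-2}$, then $\gamma=n-2$. We split the integral in \eqref{2.5} at $|z-y_j|=r_j/4$ and note that $B_{r_j/4}(y_j)\subset B_{2r_j}\setminus\{0\}$. The left side of \eqref{2.8} is therefore at most
\[
C\ell_j^{n-2}+C\theta^{2-n}\int_{B_{2r_j}}f+C(\ell_j/r_j)^{n-2}\nu(\R^n).
\]
This tends to zero, and we again have a contradiction.

Thus $u=O(|x|^{-\gamma})$. The other two estimates in \eqref{2.6} follow from Lemma \ref{lem2.2} with $\rho=|x|/2$ and from \eqref{2.1}.

Now let $\lambda\ge\frac n{n-2}$ and $0<\theta<1/2$. By \eqref{2.4} with $\rho=\theta|x|$, Jensen's inequality, and \eqref{2.6},
\[
|x|^\gamma u(x)\le C\theta^{-\gamma}\|u\|_{L^\lambda(B_{2|x|})}+C\theta^2.
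\]
Letting $x\to0$ and then $\theta\to0$ proves the first part of \eqref{2.7}. It follows that the contribution of $B_{|x|/2}(x)$ to $|x|^\alpha Ku(x)$ tends to zero. The remaining contribution tends to zero by dominated convergence, since $|x|/|x-y|\le2$ outside that ball.
\end{proof}

Any improvement of the power in \eqref{2.6} makes the singularity removable.

\begin{lem}\label{lem2.5}
If a solution $u$ is $O(|x|^{-a})$ as $x\to0$ for some $a<\gamma$, then $u$ extends to a $C^1$ function on $\R^n$.
\end{lem}

\begin{proof}
Clearly $m=0$. Let $a_0\in[0,\gamma)$ be the infimum of all $a>0$ for which $u=O(|x|^{-a})$. If $a\in(a_0,\gamma)$ and $a\lambda\ne n-\alpha$, then $Ku=O(|x|^{-(a\lambda+\alpha-n)^+})$. Hence $f=O(|x|^{-b(a)})$, where
\[
b(a)=(a\lambda+\alpha-n)^++a\sigma.
\]
The function $b$ is convex, $b(0)=0$, and $b(\gamma)=\gamma+2$. So $b(a)\le a+2a/\gamma<n$. By \eqref{2.3}, $u=O(|x|^{-a'})$ for all $a'>\max\{0,a+2a/\gamma-2\}$. Letting $a\downarrow a_0$ we get
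\[
a_0\le\max\{0,\,a_0-2(1-a_0/\gamma)\},
\]
which forces $a_0=0$. Therefore $f\in L^q(B_1)$ for all finite $q$, and $P\in C^1(\R^n)$.
\end{proof}

The last lemma allows us to ignore constants when constructing examples.

\begin{lem}\label{lem2.6}
Suppose $v\in C^2(B_3\setminus\{0\})\cap L^\lambda(B_3)$ is nonnegative and
\begin{equation}\label{2.9}
0\le-\Delta v(x)\le C\,v(x)^\sigma\int_{B_2}\frac{v(y)^\lambda\,dy}{|x-y|^\alpha}\quad\text{for }0<|x|<2.
\end{equation}
Then some positive multiple of $v$ agrees in $B_2\setminus\{0\}$ with a solution.
\end{lem}

\begin{proof}
Take $u=C^{1/(p-1)}\chi v$, where $\chi\in C_c^\infty(B_3)$ is nonnegative and equals $1$ in $B_2$.
\end{proof}

For the examples we fix a smooth function $\psi:\R^n\to[0,1]$, not identically zero, with support in $\{1/2<|x|<1\}$. Its potential $U=\Gamma*\psi$ satisfies
\begin{equation}\label{2.10}
c(1+|x|)^{2-n}\le U(x)\le C(1+|x|)^{2-n}.
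\end{equation}

\section{The case $\frac{n-\alpha}{n-2}<\lambda<\frac n{n-2}$}\label{sec3}

In Case I, Theorem \ref{thm1.2} follows from Lemma \ref{lem2.6} with $v=|x|^{2-n}$. Theorem \ref{thm1.1} follows from the next result.

\begin{thm}\label{thm3.1}
In Case I, every solution satisfies $|x|^{n-2}u(x)\to m$ as $x\to0$, with $m$ as in \eqref{2.3}.
\end{thm}

\begin{proof}
By \eqref{2.6}, $f=O(|x|^{-n})$. So for $0<\theta<1/2$ and small $|x|$,
\[
|x|^{n-2}\int_{B_1}\frac{f(y)\,dy}{|x-y|^{n-2}}\le C\theta^2+\int_{B_1\setminus B_{\theta|x|}(x)}\Big(\frac{|x|}{|x-y|}\Big)^{n-2}f(y)\,dy.
\]
The last integrand is at most $\theta^{2-n}f$, so the last integral tends to zero as $x\to0$ by dominated convergence. Now let $\theta\to0$ and use Lemma \ref{lem2.1}.
\end{proof}

\section{The case $\lambda=\frac n{n-2}$}\label{sec4}

In Case II we have $\gamma=n-2$ and $\sigma=\frac{n-\alpha}{n-2}$. We begin with the upper bound.

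\begin{thm}\label{thm4.1}
In Case II, every solution is $o(\Phi(|x|))$ as $x\to0$.
\end{thm}

\begin{proof}
The function
\[
M(r)=\int\min\{1,(r/|z|)^{n-2}\}\,d\nu(z)
\]
is nondecreasing. By Newton's theorem, the average of $P$ over $\partial B_r$ is $r^{2-n}M(r)/((n-2)s_n)$. Jensen's inequality therefore gives
\[
\int_{B_{\sqrt r}}P^\lambda\ge c\int_r^{\sqrt r}M(s)^\lambda\frac{ds}s\ge\frac c2M(r)^\lambda\log\frac1r.
\]
Since $P\in L^\lambda(B_1)$, the quantity $N=M(r)+r^{n-2}$ is $o((\log\frac1r)^{-\frac{n-2}n})$ as $r\to0$. It thus suffices to prove
\begin{equation}\label{4.1}
r^{n-2}u(x)\le C(N+N^{2/\alpha})\quad\text{for small }r=|x|.
\end{equation}

We may assume $u(x)>0$. Let $B_d(y)$ be given by Lemma \ref{lem2.3}(ii), and put $H=u(y)$. By \eqref{2.6}, $f\le Cr^{-\alpha}H^\sigma$ in $B_{d/2}(y)$. For $0<\rho\le d/2$ we have
\[
(\rho+|y-z|)^{2-n}\le C\rho^{2-n}\min\{1,(r/|z|)^{n-2}\},
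\]
because $\rho<r$ and $|y-z|\ge|z|/2$ when $|z|\ge3r$. Hence \eqref{2.4} and \eqref{2.5} give
\begin{equation}\label{4.2}
H\le C_1N\rho^{2-n}+C\rho^2r^{-\alpha}H^\sigma\quad\text{for }0<\rho\le d/2,
\end{equation}
with constants independent of $x$. Define $\rho$ by $C_1N\rho^{2-n}=H/2$.

If $\rho>d/2$, then $(r/2)^{n-2}u(x)\le d^{n-2}H\le CN$, and \eqref{4.1} holds.

If $\rho\le d/2$, then \eqref{4.2} yields $H\le C(N/H)^{\frac2{n-2}}r^{-\alpha}H^\sigma$. Since $1-\sigma+\frac2{n-2}=\frac\alpha{n-2}$, this means $H\le CN^{2/\alpha}r^{2-n}$. As $u(x)\le H$, \eqref{4.1} holds again.
\end{proof}

Each of the two terms on the right side of \eqref{4.1} is realized by an example.

\begin{thm}\label{thm4.2}
In Case II, if $\varphi$ satisfies \eqref{1.5}, then some solution is not $O(\varphi(|x|))$ as $x\to0$.
\end{thm}

\begin{proof}
We will choose radii $r_j\to0$ from a sequence along which $\varphi/\Phi\to0$. Write $t_j=\log\frac1{r_j}$ and $\delta_j=2^{-j}$. By Lemma \ref{lem2.6}, it is enough to find a function $v$ as in that lemma which is not $O(\varphi(|x|))$.
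\medskip

\noindent\textbf{Suppose first that $\alpha\le2$.} Then $\sigma\ge1$. Choose $r_j$ so that $t_j\ge1$ and $\varphi(r_j)\le4^{-j}\Phi(r_j)$. Recall that $\beta=\frac2{p-1}$ and $\beta\lambda>1$. For $0<|x|<3$ let $\tau=\beta+1+\log\frac3{|x|}$ and
\[
v(x)=|x|^{2-n}Q(\tau),\qquad Q(\tau)=\tau^{-\beta}+\sum_{j=1}^\infty\delta_jt_j^{\beta-1/\lambda}(\tau+t_j)^{-\beta}.
\]
The series converges uniformly, together with its derivatives. Its $j$th term has norm at most $C\delta_j$ in $L^\lambda(1,\infty)$, so $v\in L^\lambda(B_3)$.

We have $-\Delta v=|x|^{-n}(-(n-2)Q'-Q'')$. Differentiating term by term and using $\tau\ge\beta+1$, we find
\[
0\le-\Delta v\le(n-2)\beta|x|^{-n}Q/\tau.
\]
On the other hand, $Q\ge\tau^{-\beta}$ and $\sigma\ge1$ imply, for $0<|x|<2$,
\[
\int_{B_{|x|}}\frac{v(y)^\lambda\,dy}{|x-y|^\alpha}\ge c|x|^{-\alpha}\tau^{1-\beta\lambda}\quad\text{and}\quad v^\sigma\ge|x|^{\alpha-n}Q\,\tau^{-\beta(\sigma-1)}.
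\]
Since $1-\beta(p-1)=-1$, the product of the right sides is $c|x|^{-n}Q/\tau$. Thus \eqref{2.9} holds. For $|x|=r_j$ we have $\tau\le Ct_j$, so
\[
v(x)\ge c\delta_jr_j^{2-n}t_j^{-1/\lambda}=c\delta_j\Phi(r_j)\ge c2^j\varphi(r_j).
\]

\noindent\textbf{Suppose now that $\alpha>2$.} Then $\sigma<1$. Define $m_j$ and $\rho_j$ by
\begin{equation}\label{4.3}
m_j=\delta_jt_j^{-1/\lambda},\qquad(\rho_j/r_j)^\alpha=\delta_j^{-\lambda}m_j^{1-\sigma}.
\end{equation}
For fixed $j$, the ratio $\rho_j/r_j$ is a constant times a negative power of $t_j$. We can therefore choose the $r_j$ inductively so that
\[
t_1\ge1,\qquad t_{j+1}\ge4t_j,\qquad r_j^2\le\rho_j\le r_j/4,\qquad j\varphi(r_j)\le\delta_j^{(n+2)/\alpha}\Phi(r_j).
\]
Pick points $x_j$ with $|x_j|=r_j$ and set
\[
v=\sum_{j=1}^\infty v_j,\qquad v_j(x)=m_j\rho_j^{2-n}U\Big(\frac{x-x_j}{\rho_j}\Big).
\]
The balls $B_{\rho_j}(x_j)$ are disjoint and $\sum m_j<\infty$. So $v$ is the potential of an integrable function which is smooth off the origin. It is harmonic off the origin and these balls, and
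\[
0\le-\Delta v\le m_j\rho_j^{-n}\quad\text{in }B_{\rho_j}(x_j).
\]
By \eqref{2.10}, $v_j$ is comparable to $m_j(\rho_j+|x-x_j|)^{2-n}$. Hence
\[
\int_{B_3}v_j^\lambda\le Cm_j^\lambda\log\frac4{\rho_j}\le C\delta_j^\lambda,
\]
and $v\in L^\lambda(B_3)$. Also $v_{j+1}(y)\ge cm_{j+1}|y|^{2-n}$ for $|y|>2r_{j+1}$, so
\[
\int_{B_{r_j}}v^\lambda\ge cm_{j+1}^\lambda(t_{j+1}-t_j-\log2)\ge c\delta_j^\lambda.
\]
For $x\in B_{\rho_j}(x_j)$ it follows from this and \eqref{4.3} that
\[
v(x)^\sigma\int_{B_{r_j}}\frac{v(y)^\lambda\,dy}{|x-y|^\alpha}\ge c\,m_j^\sigma\rho_j^{\alpha-n}\delta_j^\lambda r_j^{-\alpha}=c\,m_j\rho_j^{-n}.
\]
Thus \eqref{2.9} holds. Finally, by \eqref{4.3} and $(n-2)(1-\sigma)=\alpha-2$,
\[
v(x_j)\ge cm_j\rho_j^{2-n}=c\,\delta_j^{n/\alpha}m_j^{2/\alpha}r_j^{2-n}=c\,\delta_j^{(n+2)/\alpha}\Phi(r_j)\ge cj\varphi(r_j).\qedhere
\]
\end{proof}

\section{The case $\lambda>\frac n{n-2}$}\label{sec5}

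Here $\gamma=n/\lambda<n-2$. In Case III, Theorem \ref{thm1.2} follows from Lemma \ref{lem2.6} with $v=1$, and Theorem \ref{thm1.1} is the following result.

\begin{thm}\label{thm5.1}
In Case III, every solution extends to a $C^1$ function on $\R^n$.
\end{thm}

\begin{proof}
By \eqref{2.2}, $\sigma\ge1$. So $-\Delta u\le Vu$ with $V=(Ku)u^{\sigma-1}$, and $V=o(|x|^{-2})$ by \eqref{2.2} and \eqref{2.7}. Now
\[
-\Delta|x|^{-a}=a(n-2-a)|x|^{-a-2},
\]
and the coefficient is positive for $a=\gamma/2$ and $a=\gamma$. Hence there is $r_0\in(0,1)$ such that, for all $\delta>0$, the function $\phi=|x|^{-\gamma/2}+\delta|x|^{-\gamma}$ satisfies $-\Delta\phi>V\phi$ in $B_{r_0}\setminus\{0\}$.

By \eqref{2.7}, $u/\phi\to0$ at the origin. Suppose $u/\phi$ had a positive maximum $k$ at a point $z\in B_{r_0}\setminus\{0\}$. Then $k\phi-u$ would have a zero minimum at $z$, although $-\Delta(k\phi-u)(z)>V(z)(k\phi-u)(z)=0$. This is impossible, so
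\[
u\le\phi\,r_0^{\gamma/2}\max_{\partial B_{r_0}}u\quad\text{in }B_{r_0}\setminus\{0\}.
\]
Letting $\delta\to0$ we get $u=O(|x|^{-\gamma/2})$, and Lemma \ref{lem2.5} applies.
\end{proof}

In Case IV, Theorem \ref{thm1.1} is contained in \eqref{2.7}. The next result completes the proof of Theorem \ref{thm1.2}.

\begin{thm}\label{thm5.2}
In Case IV, if $\varphi$ satisfies \eqref{1.5}, then some solution is not $O(\varphi(|x|))$ as $x\to0$.
\end{thm}

\begin{proof}
Here $0\le\sigma<1$, $\beta=\frac1{p-1}$, and $\beta\lambda-1=\beta(1-\sigma)>0$. So $\varepsilon_j=j^{-\beta}$ satisfies
\begin{equation}\label{5.1}
\sum_j\varepsilon_j^\lambda<\infty\quad\text{and}\quad\sum_{i>j}\varepsilon_i^\lambda\ge c\,\varepsilon_j^{1-\sigma}.
\end{equation}
Choose $r_j\in(0,1)$ with $r_{j+1}\le r_j/4$ and $j\varphi(r_j)\le\varepsilon_jr_j^{-\gamma}$, and let
\[
v(x)=\sum_{j=1}^\infty\varepsilon_jr_j^{-\gamma}U(x/r_j).
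\]
Since $\sum\varepsilon_jr_j^{n-2-\gamma}<\infty$, the function $v$ is the potential of an integrable function which is smooth off the origin. It is harmonic off the origin and the shells $D_j=\{r_j/2\le|x|\le r_j\}$. Moreover
\begin{equation}\label{5.2}
0\le-\Delta v\le\varepsilon_jr_j^{-\gamma-2}\quad\text{and}\quad v\ge c\,\varepsilon_jr_j^{-\gamma}\quad\text{in }D_j.
\end{equation}
In particular $v\ge cj\varphi(r_j)$ on $\partial B_{r_j}$.

By \eqref{2.10}, $v\le C|x|^{-\gamma}\sum\varepsilon_jk_j$, where
\[
k_j(x)=\min\{(|x|/r_j)^\gamma,(r_j/|x|)^{n-2-\gamma}\}.
\]
The sum $\sum k_j$ is bounded because $r_{j+1}\le r_j/4$. So H\"older's inequality gives $v^\lambda\le C|x|^{-n}\sum\varepsilon_j^\lambda k_j$. The integral $\int|x|^{-n}k_j\,dx$ is finite and independent of $j$, and hence $v\in L^\lambda(\R^n)$.

For $x\in D_j$, \eqref{5.2}, \eqref{5.1}, and \eqref{2.2} give
\[
v(x)^\sigma\int_{B_{r_j}}\frac{v(y)^\lambda\,dy}{|x-y|^\alpha}\ge c\,\varepsilon_j^\sigma r_j^{-\gamma\sigma-\alpha}\sum_{i>j}\varepsilon_i^\lambda\ge c\,\varepsilon_jr_j^{-\gamma-2}.
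\]
Thus \eqref{2.9} holds, and Lemma \ref{lem2.6} finishes the proof.
\end{proof}

\section{Unbounded solutions}\label{sec6}

By Lemma \ref{lem2.5} and Theorem \ref{thm5.1}, Theorems \ref{thm1.3} and \ref{thm1.4} follow from Theorems \ref{thm6.1} and \ref{thm6.2} below. Throughout this section $r=|x|=e^{-t}$, and $a\sim b$ means $a/b\to1$. All asymptotic statements are as $t\to\infty$, uniformly on $\partial B_r$.

\begin{thm}\label{thm6.1}
In Cases I, II, and IV, let $u$ be a solution which is unbounded near the origin. Then $\limsup_{x\to0}u(x)/\Psi(|x|)\ge L$. If $u$ satisfies \eqref{1.3}, then $u\sim L\Psi(r)$.
\end{thm}

If $m>0$, then we are in Case I and $u/\Psi\to\infty$. Also $(Ku)u^\sigma\ge c|x|^{-n}$ near $0$, so \eqref{1.3} cannot hold, since $f\in L^1(B_1)$. We therefore assume $m=0$, and we fix $u$ until the end of the proof. The minimum principle, applied to $u+\delta|x|^{2-n}$ with $\delta\to0$, gives $u\ge\min_{\partial B_1}u>0$ in $B_1\setminus\{0\}$. Hence
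\begin{equation}\label{6.1}
u\ge cP\quad\text{in }B_1\setminus\{0\}.
\end{equation}
Put
\[
w=|x|^\gamma u,\qquad k=|x|^\kappa Ku,\qquad F=|x|^{\gamma+2}f.
\]
Then $0\le F\le kw^\sigma$, and $F=kw^\sigma$ under \eqref{1.3}. By Theorem \ref{thm3.1} and \eqref{2.7}, $w\to0$. For $t\ge0$ define
\[
W(t)=\max_{\partial B_r}w,\qquad\eta(t)=\int_{B_r}u^\lambda,\qquad\mu(t)=\frac1{(n-2)s_n}\int_{B_r}f.
\]
These three functions tend to zero, and
\begin{equation}\label{6.2}
-\eta'=s_n\avg_{\partial B_r}w^\lambda\ \text{ in Cases II, IV},\qquad-\mu'=\frac1{n-2}\avg_{\partial B_r}F\ \text{ in Cases I, II}.
\end{equation}

To compare different scales we use a majorant of $W$ modelled on the frequency envelopes of \cite{Tao}. Fix $\varepsilon>0$ so that $\varepsilon p$ is smaller than each positive number among $1$, $\gamma$, $\kappa$, $n-\gamma\lambda$, and $n-2-\gamma$. Let
\[
S(t)=\sup_{s\ge0}e^{-\varepsilon|t-s|}W(s),\qquad E=\begin{cases}S^\lambda&\text{in Case I}\\\eta+S^\lambda&\text{in Cases II, IV}.\end{cases}
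\]
Then $W\le S\to0$, $S(t)\ge ce^{-\varepsilon t}$, and $S(s)\le e^{\varepsilon|t-s|}S(t)$. By \eqref{6.2}, also $E(s)\le Ce^{\varepsilon\lambda|t-s|}E(t)$.

\begin{lem}\label{lem6.1}
We have
\begin{align}
&k=O(S^\lambda)\ \text{ in Case I},\qquad k=\eta+O(S^\lambda)\ \text{ in Cases II, IV},\label{6.3}\\
&w=\mu+O(ES^\sigma)\ \text{ and }\ \mu'=O(ES^\sigma)\ \text{ in Cases I, II},\label{6.4}\\
&w=O(ES^\sigma)\ \text{ in Case IV}.\label{6.5}
\end{align}
\end{lem}

\begin{proof}
Let $\xi=x/r$. The substitution $y=rz$ in $Ku$ and in \eqref{2.3} gives, for $r\le1/2$,
\begin{align}
k(x)&=\int_{|z|<1/r}\frac{w(rz)^\lambda\,dz}{|z|^{\gamma\lambda}|\xi-z|^\alpha}+O(r^\kappa),\label{6.6}\\
w(x)&=\int_{|z|<1/r}\frac{F(rz)}{|z|^{\gamma+2}}\,\Gamma(\xi-z)\,dz+O(r^\gamma).\label{6.7}
\end{align}
By the choice of $\varepsilon$, we have $r^\kappa=o(S^\lambda)$ and $r^\gamma=o(S^p)$. With $\omega(z)=\max\{|z|,1/|z|\}$,
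\begin{equation}\label{6.8}
w(rz)\le S(t)\,\omega(z)^\varepsilon\quad\text{for }0<|z|<1/r.
\end{equation}
In Case I the kernel in \eqref{6.6} is integrable against $\omega^{\varepsilon\lambda}$. In Cases II and IV the same is true after subtracting $|z|^{-n}\chi_{B_1}(z)$ from it, and the subtracted part contributes exactly $\eta(t)$. This proves \eqref{6.3}.

It follows that $F\le CES^\sigma$ in $B_1\setminus\{0\}$. This bounds $\mu'$ by \eqref{6.2}, and it gives
\begin{equation}\label{6.9}
F(rz)\le CE(t)S(t)^\sigma\omega(z)^{\varepsilon p}\quad\text{for }0<|z|<1/r.
\end{equation}
In Case IV the kernel in \eqref{6.7} is integrable against $\omega^{\varepsilon p}$. In Cases I and II the same is true after subtracting $\Gamma(\xi)|z|^{-n}\chi_{B_1}(z)$, which contributes exactly $\mu(t)$. This proves \eqref{6.4} and \eqref{6.5}.
\end{proof}

The assumption that $u$ is unbounded enters through the next lemma.

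\begin{lem}\label{lem6.2}
Suppose $q>0$ and $Z$ is a nonnegative $C^1$ function such that, for large $t$,
\[
W^q\le C_1Z+\tfrac12S^q\quad\text{and}\quad Z'=o(Z+S^q).
\]
Then $S^q=O(Z)$ and $Z'=o(Z)$. In particular $Z(t+s)\sim Z(t)$ for bounded $s$.
\end{lem}

\begin{proof}
Let $Y=S^q$ and $b=q\varepsilon$, and fix $0<\delta\le b/2$ with $2C_1\delta/b\le1/4$. Choose $T$ so that the first hypothesis and $|Z'|\le\delta(Z+Y)$ hold on $[T,\infty)$. Since $Y(s)\le e^{b|t-s|}Y(t)$, Gronwall's inequality gives
\[
Z(s)\le e^{b|t-s|}\big(Z(t)+\tfrac{2\delta}bY(t)\big)\quad\text{for }s,t\ge T.
\]
Hence, for $t\ge T$,
\[
Y(t)=\sup_{s\ge0}e^{-b|t-s|}W(s)^q\le Ce^{-bt}+C_1Z(t)+\tfrac34Y(t).
\]
Thus $Y\le C(Z+e^{-bt})$, and so $|Z'|\le\frac b2(Z+e^{-bt})$ on some interval $[T',\infty)$. On this interval
\[
(e^{bt}Z)'\ge\tfrac b2(e^{bt}Z-1).
\]
Therefore either $e^{bt}Z\le1$ on $[T',\infty)$, or $e^{bt}Z>1$ for all large $t$. In the first case $u=O(|x|^{\varepsilon-\gamma})$, and Lemma \ref{lem2.5} shows that $u$ is bounded, contrary to assumption. In the second case $Y=O(Z)$, and then $Z'=o(Z)$.
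\end{proof}

\begin{lem}\label{lem6.3}
In Cases II and IV we have $\eta'=o(\eta)$, $S^\lambda=o(\eta)$, and $k\sim\eta$.
\end{lem}

\begin{proof}
We claim that $W=o(E^{1/\lambda})$. Since $\lambda>1$ and $E\to0$, in Case IV this follows from \eqref{6.5}. In Case II fix $T>0$. By \eqref{6.4}, $\mu(t)\le w(y)+C_TE(t)$ in the shell $e^{-T}r<|y|<r$. This shell has measure $s_nT$ with respect to $|y|^{-n}dy$. Taking $L^\lambda$ norms for this measure, we get
\[
\mu(t)\le\Big(\frac{\eta(t)}{s_nT}\Big)^{1/\lambda}+C_TE(t).
\]
As $T$ is arbitrary, $\mu=o(E^{1/\lambda})$, and the claim follows from \eqref{6.4}.

By the claim and \eqref{6.2}, Lemma \ref{lem6.2} applies with $q=\lambda$ and $Z=\eta$. So $E=O(\eta)$, $\eta'=o(\eta)$, and $W^\lambda=o(\eta)$. Given $\delta>0$, we then have
\[
W(s)^\lambda\le\delta\eta(s)\le\delta e^{\varepsilon\lambda|t-s|}\eta(t)
\]
for all large $s$ and $t$. Also $e^{-\varepsilon\lambda t}=o(\eta)$, because $\eta'=o(\eta)$. Hence $S^\lambda=o(\eta)$, and \eqref{6.3} gives $k\sim\eta$.
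\end{proof}

\begin{proof}[Proof of Theorem \ref{thm6.1}]
When we pass to the limit in \eqref{6.6} or \eqref{6.7}, a rotation allows us to regard $\xi$ as fixed. The majorants are provided by \eqref{6.8} and \eqref{6.9}.
\medskip

\noindent\textbf{Case I.} Here $ES^\sigma=S^p=o(S)$. By \eqref{6.4}, Lemma \ref{lem6.2} applies with $q=1$ and $Z=\mu$. Thus $S=O(\mu)$, $w\sim\mu$, and $w(rz)\sim\mu(t)$ for each $z\ne0$. Dominated convergence in \eqref{6.6} gives $k\sim A\mu^\lambda$. By \eqref{6.2},
\[
-\mu'\le(1+o(1))\frac A{n-2}\mu^p,\quad\text{that is,}\quad(\mu^{1-p})'\le(1+o(1))L^{1-p},
\]
with equality under \eqref{1.3}. Integration proves both assertions.
\medskip

In the other two cases let $N(t)=\sup_{s\ge t}s^\beta W(s)$. This function is positive and nonincreasing, with limit $\limsup u/\Psi$. In proving the first assertion we may assume that $N$ is finite. By \eqref{6.2},
\begin{equation}\label{6.10}
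\eta(t)\le\frac{s_n}{\beta\lambda-1}N(t)^\lambda t^{1-\beta\lambda}.
\end{equation}

\noindent\textbf{Case II.} Here $\beta p=\beta+2$. By \eqref{6.2}, Lemma \ref{lem6.3}, \eqref{6.10}, and \eqref{1.7},
\[
-\mu'\le\frac{1+o(1)}{n-2}\,\eta W^\sigma\le(1+o(1))\beta L^{1-p}N^pt^{-\beta-1}.
\]
Integrating over $(t,\infty)$ gives $\mu\le(1+o(1))L^{1-p}N^pt^{-\beta}$. Since $p<2\lambda$, we also have
\[
ES^\sigma=O(\eta^{p/\lambda})=O(N^pt^{p/\lambda-2-\beta})=o(N^pt^{-\beta}).
\]
So \eqref{6.4} yields $t^\beta W\le(1+o(1))L^{1-p}N^p$. Taking the supremum over $[t,\infty)$ we get $N\le(1+o(1))L^{1-p}N^p$, and hence $\lim N\ge L$.

Now assume \eqref{1.3}. We claim that $ES^\sigma=o(\mu+S)$. This is clear if $\sigma\ge1$. If $\sigma<1$, note that \eqref{6.1} gives $w\ge c\mu$. So $-\mu'\ge c\eta\mu^\sigma$ for large $t$, and
\[
\mu(t)^{1-\sigma}\ge c\int_t^\infty\eta(s)\,ds.
\]
Since $\eta'=o(\eta)$, it follows that $\eta=o(\mu^{1-\sigma})$. Thus $ES^\sigma=o(\mu^{1-\sigma}S^\sigma)=o(\mu+S)$, as claimed.

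By the claim and \eqref{6.4}, Lemma \ref{lem6.2} applies with $q=1$ and $Z=\mu$, and we obtain $w\sim\mu$. Then \eqref{6.2} becomes
\[
-\mu'\sim\frac{\eta\mu^\sigma}{n-2},\qquad-\eta'\sim s_n\mu^\lambda.
\]
By l'H\^opital's rule,
\[
\eta^2\sim\frac{2(n-2)s_n}{\lambda+1-\sigma}\,\mu^{\lambda+1-\sigma}.
\]
We substitute this in the relation for $\mu'$ and use $\beta(\lambda+1-\sigma)=2(\beta\lambda-1)$. The result is $-\mu'\sim\beta L^{-1/\beta}\mu^{1+1/\beta}$. Hence $(\mu^{-1/\beta})'\to L^{-1/\beta}$, and $w\sim Lt^{-\beta}$.
\medskip

\noindent\textbf{Case IV.} Here $0\le\sigma<1$ and $\beta\lambda-1=\beta(1-\sigma)$. Let
\[
G=\int_{\R^n}\frac{\Gamma(\xi-z)}{|z|^{\gamma+2}}\,dz=\frac1{\gamma(n-2-\gamma)},\qquad Z=(G\eta)^{\frac1{1-\sigma}}.
\]
By Lemma \ref{lem6.3}, $Z'=o(Z)$. By \eqref{6.5} and Young's inequality, $W\le CZ^{1-\sigma}S^\sigma\le CZ+\frac12S$. So Lemma \ref{lem6.2} gives $S=O(Z)$, and then $ES^\sigma=O(Z)$. Moreover
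\begin{equation}\label{6.11}
F\le(1+o(1))\,G^{-1}Z\,(w/Z)^\sigma,
\end{equation}
with equality under \eqref{1.3}. Let $b^*$ and $b_*$ be the upper and lower limits of $w/Z$ at the origin; both are finite. Dividing \eqref{6.7} by $Z(t)$ and using \eqref{6.9}, \eqref{6.11}, and the reverse Fatou lemma, we get $b^*\le(b^*)^\sigma$. So $b^*\le1$. Combined with \eqref{6.10} and \eqref{1.7}, this gives
\[
(t^\beta W)^{1-\sigma}\le(1+o(1))L^{1-p}N^\lambda.
\]
Taking the supremum over $[t,\infty)$ we get $N^{1-\sigma}\le(1+o(1))L^{1-p}N^\lambda$, and hence $\lim N\ge L$.

Now assume \eqref{1.3}, and let $J(t)>0$ be the minimum of $w$ on the shell $r/2\le|y|\le r$. Using \eqref{6.1} and keeping only this shell in the integral \eqref{2.3}, we find $J\ge c\eta J^\sigma$ for large $t$. Thus $J\ge cZ$ and $b_*>0$. Fatou's lemma in \eqref{6.7} gives $b_*\ge b_*^\sigma$, so $b_*\ge1$. Therefore $w\sim Z$, and by \eqref{6.2},
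\[
-Z'=\frac G{1-\sigma}Z^\sigma(-\eta')\sim\frac{Gs_n}{1-\sigma}Z^p=\beta L^{1-p}Z^p.
\]
Hence $(Z^{1-p})'\to L^{1-p}$, and $w\sim Lt^{-\beta}$.
\end{proof}

It remains to show that the constant $L$ in Theorem \ref{thm1.3} cannot be increased.

\begin{thm}\label{thm6.2}
In Cases I, II, and IV, for each $L'>L$ there is a solution with $u\sim L'\Psi(r)$.
\end{thm}

\begin{proof}
Let $v=L'\chi(x)\Psi(|x|)$, where $\chi\in C_c^\infty(B_1)$ is nonnegative and equals $1$ near $0$. Then $v$ satisfies \eqref{1.1}. Differentiation gives
\[
-\Delta v\sim L'\begin{cases}(n-2)\beta\,r^{-n}t^{-\beta-1}&\text{in Cases I, II}\\\gamma(n-2-\gamma)\,r^{-\gamma-2}t^{-\beta}&\text{in Case IV}.\end{cases}
\]
We estimate $Kv$ from below, in Case I by substituting $y=rz$ and using Fatou's lemma, and otherwise by integrating only over $|y|<r/t$. This gives
\[
Kv\ge(1+o(1))(L')^\lambda\begin{cases}A\,r^{-\kappa}t^{-\beta\lambda}&\text{in Case I}\\\frac{s_n}{\beta\lambda-1}\,r^{-\alpha}t^{1-\beta\lambda}&\text{in Cases II, IV}.\end{cases}
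\]
By \eqref{2.1} and \eqref{1.7}, near the origin
\[
0<-\Delta v\le\big((L/L')^{p-1}+o(1)\big)(Kv)v^\sigma.
\]
So $v$ satisfies the inequalities in \eqref{1.2} in $B_{2\rho}\setminus\{0\}$ for some $\rho>0$. By \eqref{2.1}, the function $u(x)=\rho^\gamma v(\rho x)$ is a solution, and $u\sim L'\Psi(r)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFPY} J. H. Andrade, T. Feng, P. Piccione, and M. Yang, Asymptotic behavior of solutions to critical Hartree equations with isolated singularities, arXiv:2505.19021.

\bibitem{A} P. Aviles, Local behavior of solutions of some elliptic equations, {\it Comm. Math. Phys.} 108 (1987), 177--192.

\bibitem{BL} H. Brezis and P.-L. Lions, A note on isolated singularities for linear elliptic equations, in {\it Mathematical Analysis and Applications, Part A}, Academic Press, 1981, 263--266.

\bibitem{CZ1} H. Chen and F. Zhou, Classification of isolated singularities of positive solutions for Choquard equations, {\it J. Differential Equations} 261 (2016); arXiv:1512.03181.

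\bibitem{CZ2} H. Chen and F. Zhou, Isolated singularities of positive solutions for Choquard equations in sublinear case, arXiv:1610.09062.

\bibitem{GT} M. Ghergu and S. D. Taliaferro, Pointwise bounds and blow-up for Choquard-Pekar inequalities at an isolated singularity, {\it J. Differential Equations} 261 (2016); arXiv:1512.03778.

\bibitem{GY} M. Ghergu and Z. Yu, Isolated singularities for elliptic equations with convolution terms in a punctured ball, arXiv:2511.17149.

\bibitem{MV} V. Moroz and J. Van Schaftingen, A guide to the Choquard equation, {\it J. Fixed Point Theory Appl.} 19 (2017), 773--813.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, and Ph. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, {\it Duke Math. J.} 139 (2007), 555--579.

\bibitem{Tao} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, {\it Internat. Math. Res. Notices} (2001), 299--328.

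\end{thebibliography}

\end{document}
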